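\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}

\title{Optimal Wegner estimates for indefinite alloy type\\
Schr\"odinger operators with an arbitrary convolution vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider alloy type operators on $L^2(\RR^d)$ whose single site potential is a generalized step function. For the Laplacian perturbed by such a potential we prove a Wegner estimate which is linear in the volume and in the modulus of continuity of the single site distribution, assumed only to be H\"older continuous. It holds at all energies, in all dimensions and for every non-zero convolution vector, including those with sum zero. In particular, a bounded single site density gives a locally bounded density of states. An arbitrary periodic background is allowed if the sum is non-zero, if the support of the distribution contains a long interval, or if $d=1$. In one dimension the single site potential may be arbitrary.
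\end{abstract}

\noindent{\bfseries Keywords:} Wegner estimate, density of states, alloy type model, indefinite single site potential, spectral averaging, Faddeev Green function

\section{The model and the Wegner estimate}

We study the random operator
\begin{equation}\label{model}
H_\omega=-\Delta+V_0+V_\omega,\qquad V_\omega=\sum_{k\in\ZZ^d}\omega_k u_k,\qquad u_k=u(\cdot-k),
\end{equation}
on $L^2(\RR^d)$. The background $V_0$ is real, bounded and $\ZZ^d$-periodic. The single site potential $u\in L^p(\RR^d)$ is real and has compact support. Here $p=2$ if $d\le3$, and $p>d/2$ if $d\ge4$. The coupling constants $\omega_k$ are independent, with a common distribution $\mu$ of compact support. Put
\[
s(\epsilon)=\sup_{t\in\RR}\mu([t,t+\epsilon]).
\]
We call $\mu$ \emph{H\"older continuous} if $s(\epsilon)\le C\epsilon^\tau$ for some $\tau>0$. The case $\tau=1$ is that of a bounded density.

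For $l\in\NN$ let $H^l_\omega$ be the restriction of $H_\omega$ to $\Lambda=(-l/2,l/2)^d$ with periodic boundary conditions, and let $P^l_\omega(I)$ be its spectral projections. Following \cite{Ve02}, we call $u$ a \emph{generalized step function} if
\begin{equation}\label{step}
u=\sum_{k\in\Gamma}\alpha_k w_k,\qquad w_k=w(\cdot-k),\qquad w\ge\kappa\chi_{[0,1]^d},
\end{equation}
where $\Gamma\subset\ZZ^d$ is finite, $\kappa>0$, and $w\in L^p(\RR^d)$ has compact support. The real sequence $\alpha$, extended by zero to $\ZZ^d$, is the \emph{convolution vector}.

\begin{thm}[Wegner estimate]\label{main}
Let $u$ be a generalized step function with any convolution vector $\alpha\ne0$, and let $E_0\ge0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $V_0$ is constant and $\mu$ is H\"older continuous;
\item $d=1$ and $\mu$ is H\"older continuous;
\item $\sum_k\alpha_k\ne0$;
\item $\supp\mu$ contains an interval of length $T_0(1+E_0)$, where $T_0$ is a constant depending only on $d,\alpha,w,V_0$.
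\end{enumerate}
Then there is a constant $C$ such that
\begin{equation}\label{W}
\EE\big[\Tr P^l_\omega([E-\epsilon,E])\big]\le C\,s(\epsilon)\,l^d
\qquad\text{for all }E\le E_0,\ \epsilon>0,\ l\in\NN .
\end{equation}
\end{thm}

\begin{bem}
The main case is (a) with $\sum_k\alpha_k=0$. Then $\int u=0$, and no combination of the $u_k$ with bounded coefficients is uniformly positive. The simplest example is the difference of the characteristic functions of two adjacent unit cubes, for which \cite{Ve02} gives the bound $C\epsilon\,l^{2d}$.

One would like to have \eqref{W}, for large $l$ and H\"older continuous $\mu$, for every $u\ne0$ and every $V_0$. We prove this for $d=1$ (Theorem \ref{oneD}), but not for $d\ge2$. For generalized step functions not covered by Theorem \ref{main} we obtain \eqref{W} with a power of $s(\epsilon)$ (Theorem \ref{holder}).
\end{bem}

Section \ref{s:dos} draws the consequence for the density of states and reviews earlier work. Section \ref{s:av} reduces \eqref{W} to a lower bound on the $\omega$-gradients of the eigenvalues. For $\sum_k\alpha_k=0$, Section \ref{s:conv} reduces this bound to the existence of a single good local configuration of coupling constants, and Section \ref{s:free} finds such a configuration. The last two sections treat $d=1$ and generalizations.

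\section{Density of states and earlier results}\label{s:dos}

The functions $l^{-d}\Tr P^l_\omega((-\infty,E])$ converge almost surely to a non-random function $N(E)$ at its points of continuity \cite{PF}. This is the integrated density of states. Fatou's lemma and \eqref{W} give the following.

\begin{thm}[Density of states]
Let the assumptions of Theorem \ref{main} hold and let $s(\epsilon)\le C\epsilon^\tau$. Then $N$ is H\"older continuous with exponent $\tau$ on $(-\infty,E_0)$. If $\mu$ has a bounded density, then $dN/dE$ exists almost everywhere on this half line and is bounded there.
\end{thm}

By Markov's inequality, \eqref{W} also bounds the probability that $H^l_\omega$ has spectrum near a given energy. This is the form used in multi scale analysis.

For $u\ge0$ the bound $Cs(\epsilon)l^d$ is due to Combes, Hislop and Klopp \cite{CHK}. For indefinite generalized step functions, Veseli\'c \cite{Ve02} proved the bound $C\epsilon l^d$ when $\sum_{k\ne0}|\alpha_k|<|\alpha_0|$ and $\mu$ has a density in $W^{1,1}$. The same class of convolution vectors is discussed in \cite{CHK} for $w$ of small support. Kostrykin and Veseli\'c \cite{KV} for $d\le2$, and Veseli\'c \cite{Ve10a} for all $d$, allowed densities of bounded variation and all $\alpha$ whose symbol $\hat\alpha(\theta)=\sum_k\alpha_ke^{-ik\cdot\theta}$ has no zero. On the lattice, \cite{Ve10b} needs only $\hat\alpha(0)\ne0$. All these proofs use non-negative linear combinations of the $u_k$. For densities of bounded variation, case (c) is also within reach of that method.

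For arbitrary $\alpha\neq0$, Leonhardt, Peyerimhoff, Tautenhahn and Veseli\'c \cite{LPTV} obtained $C\epsilon l^{2d+m}$, with $m\ge0$ depending on $\alpha$. They also allow exponentially decaying $\alpha$, but such a bound gives no information on $N$.

For general indefinite $u$, the vector field method of Klopp \cite{Kl} and Hislop and Klopp \cite{HK} gives H\"older continuity of $N$, with any exponent below one, at low energies. For weak disorder it also applies in spectral gaps of $-\Delta+V_0$. In one dimension, Damanik, Sims and Stolz \cite{DSS} proved H\"older continuity away from a discrete set of energies. Bourgain and Klein \cite{BK} proved log-H\"older continuity for bounded potentials and $d\le3$.

Our proof borrows several ideas. The discretization of a coupling constant on the scale $\epsilon$ comes from \cite{CHK}. The use of $\omega$-dependent combinations of the $u_k$ goes back to \cite{Kl}. The fact that local solutions have few degrees of freedom compared with the volume is central in \cite{BK}. We also use Faddeev's Green functions \cite{Fa} and a doubling lemma of Donnelly and Fefferman \cite{DF}. The versions of these two tools that we need are proved below.

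\section{From the trace to gradients of eigenvalues}\label{s:av}

Constants $C,c>0$ may depend on the model and on $E_0$, but never on $l$ or $\epsilon$. In this section $u$ need not have the form \eqref{step}; if it does not, references to $w$ are to be ignored.

Divide $\Lambda$ into unit cubes. Let $D_k$ be the union of those which meet $\supp u_k\cup\supp w_k$, and put
\[
e_k(\phi)=\int_{D_k}\big(|\nabla\phi|^2+|\phi|^2\big),\qquad q_k(\phi)=\int_\Lambda u_k|\phi|^2 .
\]
At most $Cl^d$ of the sets $D_k$ are non-empty, and they have bounded overlap. For an operator $T$ we write $\mathsf s_1(T)\ge\mathsf s_2(T)\ge\dots$ for the singular values and $\|T\|_1$ for the trace norm.

\begin{lem}\label{rank}
There is $\nu=\nu(d,p)$ with the following property. Let $v\in\{u,w\}$ and $0<\delta\le1$. Then
\begin{equation}\label{form}
|\langle\phi,v_k\phi\rangle|\le\delta e_k(\phi)+C_\delta\|\phi\|^2_{L^2(D_k)} .
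\end{equation}
Let $L$ be a linear map from a finite dimensional Hilbert space, with orthonormal basis $(b_n)$, into $H^1(\Lambda)$. Let $T$ be the operator with form $\langle Lx,v_kLx'\rangle$. Then, for an integer $m\le C\delta^{-\nu}$ independent of $L$,
\begin{equation}\label{KyFan}
\|T\|_1\le\sum_{n\le m}\mathsf s_n(T)+\delta\sum_ne_k(Lb_n).
\end{equation}
\end{lem}

\begin{proof}
Subdivide $D_k$ into cubes of side $1/M$, and let $A$ replace a function by its mean on each of them. Put $r=2p/(p-1)$ and $\vartheta=1-d/(2p)>0$. The Sobolev and Sobolev--Poincar\'e inequalities give
\[
\|A\phi\|_{L^r(D_k)}\le\|\phi\|_{L^r(D_k)}\le Ce_k(\phi)^{1/2},\qquad
\|\phi-A\phi\|_{L^r(D_k)}\le CM^{-\vartheta}e_k(\phi)^{1/2}.
\]
By H\"older's inequality there is $M\le C\delta^{-1/\vartheta}$ with
\[
|\langle\phi,v_k\phi'\rangle-\langle A\phi,v_kA\phi'\rangle|\le\delta\,e_k(\phi)^{1/2}e_k(\phi')^{1/2}.
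\]
This implies \eqref{form}. It also shows that $T=T_0+B^{1/2}T_1B^{1/2}$, where $T_0$ has rank at most $m\le CM^d$, $\|T_1\|\le\delta$, and $B\ge0$ has the quadratic form $e_k(Lx)$. Hence $\sum_{n>m}\mathsf s_n(T)\le\delta\Tr B$. This is \eqref{KyFan} with $\nu=d/\vartheta$.
\end{proof}

By \eqref{form}, $V_\omega$ is infinitesimally form bounded, uniformly in $l$ and $\omega$. So there is $K_0\ge1$ with
\begin{equation}\label{energy}
\sum_ke_k(\phi)\le K_0\|\phi\|^2\qquad\text{for }\phi\in\ran P^l_\omega((-\infty,E_0]).
\end{equation}
Let $P=P^l_\omega([E-\epsilon,E])$ with $E\le E_0$. Put $\cE_k=\sum_ne_k(\psi_n)$, where $(\psi_n)$ is any orthonormal basis of $\ran P$. Then $\sum_k\cE_k\le K_0\Tr P$.

\begin{prp}[Spectral averaging without a sign]\label{average}
For $0<\delta\le1$ and all values of $\omega_j$, $j\ne k$,
\[
\int\big(\|Pu_kP\|_1-\delta\,\cE_k\big)_+\,d\mu(\omega_k)\le C\delta^{-\nu}s(\epsilon).
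\]
\end{prp}

\begin{proof}
Let $t_1,t_2,\dots\in\supp\mu$ be finitely many points with mutual distances at least $\epsilon$. Write $H_i,P_i,\cE_{k,i}$ for the objects with $\omega_k=t_i$. Apply Lemma \ref{rank} with $v=u$ on the external direct sum $\bigoplus_i\ran P_i$, with $Lx=\sum_ix_i$.

The vectors $y_i=(H_i-E)x_i$ satisfy $\|y_i\|\le\epsilon\|x_i\|$ and
\[
(t_i-t_j)\langle x_i,u_kx_j\rangle=\langle y_i,x_j\rangle-\langle x_i,y_j\rangle .
\]
By the Hilbert inequality of Montgomery and Vaughan \cite{MV}, the matrix with entries $(t_i-t_j)^{-1}$ and zero diagonal has norm at most $\pi/\epsilon$. So does its tensor product with the identity on $L^2(\Lambda)$. Thus the terms with $i\ne j$ contribute at most $2\pi\|x\|^2$ to $|\langle x,Tx\rangle|$. The terms with $i=j$ contribute at most $C\|x\|^2$, by \eqref{form} and \eqref{energy}. Hence $\|T\|\le C$.

The diagonal blocks of $T$ are the operators $P_iu_kP_i$. Therefore \eqref{KyFan} gives
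\[
\sum_i\|P_iu_kP_i\|_1\le\|T\|_1\le C\delta^{-\nu}+\delta\sum_i\cE_{k,i}.
\]
Let $g$ be the integrand in the proposition. Applying the last bound to those $t_i$ with $g(t_i)>0$, we get $\sum_ig(t_i)\le C\delta^{-\nu}$ for every $\epsilon$-separated family. With $I_n=[n\epsilon,(n+1)\epsilon)\cap\supp\mu$ we have $\int g\,d\mu\le s(\epsilon)\sum_n\sup_{I_n}g$. Summing over even and odd $n$ separately finishes the proof.
\end{proof}

We say that a set $I\subset\RR$ has \emph{property} (G) if for each $l$ there are random variables $X_k\ge1$ such that $X_k$ does not depend on $\omega_k$, $\sup_{k,l}\EE X_k^{1+\nu}<\infty$, and almost surely
\begin{equation}\label{G}
\|\psi\|^2\le\sum_kX_k\,|q_k(\psi)|
\end{equation}
for all real eigenfunctions $\psi$ of $H^l_\omega$ with eigenvalue in $I$. For a simple eigenvalue and normalized $\psi$, the numbers $q_k(\psi)$ are the partial derivatives of the eigenvalue. Property (G) passes to finite unions, by taking the maximum of the weights.

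\begin{prp}\label{criterion}
If $(-\infty,E_0]$ has property {\rm(G)}, then \eqref{W} holds. The same is true with both statements restricted to $l\ge l_0$.
\end{prp}

\begin{proof}
Sum \eqref{G} over an orthonormal basis of $\ran P$ consisting of real eigenfunctions. With $\delta_k=(2K_0X_k)^{-1}$ we obtain
\[
\Tr P\le\sum_kX_k\|Pu_kP\|_1\le\sum_kX_k\big(\|Pu_kP\|_1-\delta_k\cE_k\big)_++\tfrac12\Tr P .
\]
In the $k$-th term integrate over $\omega_k$ first. By Proposition \ref{average} its expectation is at most $Cs(\epsilon)\EE X_k^{1+\nu}$. There are at most $Cl^d$ non-zero terms.
\end{proof}

Put $W=\sum_jw_j$, so that $W\ge\kappa$. Since $\sum_ku_k=(\sum_k\alpha_k)W$, in case (c) inequality \eqref{G} holds with constant weights. This proves Theorem \ref{main}(c).

\section{Inverting the convolution}\label{s:conv}

Let $u$ have the form \eqref{step} with $\alpha\ne0$. Let $\cI$ be the set of $j$ for which $\supp w_j$ meets $\Lambda$. For a real eigenfunction $\psi$ write $q_k=q_k(\psi)$ and $\rho_j=\int_\Lambda w_j\psi^2\ge0$. For every sequence $x$,
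\begin{equation}\label{dual}
\sum_kx_kq_k=\sum_{j\in\cI}(\alpha*x)_j\,\rho_j,\qquad\text{and}\qquad\sum_{j\in\cI}\rho_j\ge\kappa\|\psi\|^2 .
\end{equation}
If $\sum_k\alpha_k=0$, the constant sequence cannot be approximated uniformly by $\alpha*x$ with bounded $x$. We show that centred random sequences with finite range of dependence can be approximated, with an $x$ that has finite moments.

Put $\check\alpha_k=\alpha_{-k}$, let $\delta_0$ be the unit mass at the origin, and define
\[
\gamma_r=\big(\delta_0-\|\alpha\|_1^{-2}\,\alpha*\check\alpha\big)^{*r},\qquad
\beta_r=\|\alpha\|_1^{-2}\,\check\alpha*\sum_{n=0}^{r-1}\gamma_n .
\]

\begin{lem}\label{kernels}
For $r\in\NN$,
\begin{equation}\label{gb}
\alpha*\beta_r=\delta_0-\gamma_r,\qquad\|\gamma_r\|_\infty\le\|\gamma_r\|_2\le Cr^{-c},\qquad\|\beta_r\|_1\le Cr^{1+d/2}.
\end{equation}
Moreover, let $S\subset\ZZ^d$ have at most $n$ points.
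\begin{enumerate}[(i)]
\item There is $x$ with $\alpha*x\ge1$ on $S$ and $\|x\|_\infty\le Cn^C$.
\item Every $x$ supported in $S$ satisfies $\|x\|_2\le Cn^C\|\alpha*x\|_2$.
\end{enumerate}
The constants depend only on $\alpha$.
\end{lem}

\begin{proof}
The identity is a telescoping sum.

For a non-zero trigonometric polynomial, the set where its modulus is at most $t$ has measure at most $Ct^c$. This follows by induction on $d$: factor in the last variable, and treat separately the set where the leading coefficient is smaller than $\sqrt t$. Since $\hat\gamma_r=(1-|\hat\alpha|^2/\|\alpha\|_1^2)^r$, Parseval's identity and the choice $t=r^{-1/4}$ give the bound on $\|\gamma_r\|_2$. The bound on $\|\beta_r\|_1$ holds because $|\hat\beta_r|\le Cr$ and $\beta_r$ has at most $Cr^d$ non-zero entries.

Choose $r\le Cn^C$ with $n\|\gamma_r\|_2\le1/2$. For (i) take $x=2\beta_r*\chi_S$. For (ii) use $x=\gamma_r*x+\beta_r*\alpha*x$ and $\|\gamma_r*x\|_2\le\|\gamma_r\|_2\|x\|_1\le\|x\|_2/2$.
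\end{proof}

Part (i) with $S=\cI$, together with \eqref{dual}, gives \eqref{G} with constant weights for $l$ in any bounded range. So only large $l$ have to be considered below.

\begin{lem}\label{approx}
Let $\xi=(\xi_j)_{j\in\ZZ^d}$ be functions of $\omega$ which vanish for all but finitely many $j$ and satisfy $\EE\xi_j=0$ and $|\xi_j|\le n$. Assume that each $\xi_j$ depends on at most $n$ coupling constants, and that each coupling constant enters at most $n$ of the $\xi_j$. Then there is a random sequence $x$ with
\[
\|\alpha*x-\xi\|_\infty\le1/4,\qquad|x_k|\le X_k,
\]
where $X_k$ does not depend on $\omega_k$ and $\EE X_k^m\le C(m,n,\alpha)$ for all $m\in\NN$.
\end{lem}

\begin{proof}
We use the maximum norm on $\ZZ^d$. Choose $D\in\NN$ with $\Gamma\subset[-D,D]^d$, and put $\vartheta=1/(4D+4)$. Let $R(i)$ be the least $r\ge1$ such that $|(\gamma_{r'}*\xi)_i|\le\vartheta$ for all $r'\ge r$. By \eqref{gb}, $R$ is a bounded function of $i$. Define
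\[
r(j)=3D+\max_i\big(R(i)-|i-j|\big),\qquad x_k=(\beta_{r(k)}*\xi)_k .
\]
Let $|k-j|\le D$. Then $|r(k)-r(j)|\le D$, and every $r$ between $r(k)$ and $r(j)$ satisfies $r\ge R(i)$ whenever $|i-j|\le2D$. For such $r$,
\[
|((\beta_{r+1}-\beta_r)*\xi)_k|=\|\alpha\|_1^{-2}\,|(\check\alpha*\gamma_r*\xi)_k|\le\vartheta/\|\alpha\|_1 .
\]
Thus $(\alpha*x)_j$ differs by at most $D\vartheta$ from $(\alpha*\beta_{r(j)}*\xi)_j=\xi_j-(\gamma_{r(j)}*\xi)_j$. This proves the first claim.

Now fix $k$, and let $\xi'$ be the average of $\xi$ over $\omega_k$. There is $r_0=r_0(n,\alpha)$ such that
\[
\|\gamma_r*(\xi-\xi')\|_\infty\le2n^2\|\gamma_r\|_\infty\le\vartheta/2\qquad\text{for }r\ge r_0.
\]
Let $R'(i)$ be the least $r\ge r_0$ with $|(\gamma_{r'}*\xi')_i|\le\vartheta/2$ for all $r'\ge r$. Then $R\le R'$. So $r(k)\le Y:=3D+\max_i(R'(i)-|i-k|)$, and $Y$ does not depend on $\omega_k$.

We use McDiarmid's inequality \cite{McD}: if a function $F$ of independent variables changes by at most $c_j$ when the $j$-th variable is changed, then $\PP(|F-\EE F|>t)\le2\exp(-2t^2/\sum c_j^2)$. For $F=(\gamma_r*\xi')_i$ we have $\EE F=0$ and $\sum c_j^2\le4n^4\|\gamma_r\|_2^2$. Hence, for $y\ge r_0$,
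\[
\PP(Y>3D+y)\le\sum_i\ \sum_{r\ge y+|i-k|}2\exp(-cr^c)\qquad(y\in\NN).
\]
So all moments of $Y$ are bounded, and we can take $X_k=CnY^{1+d/2}$.
\end{proof}

From now on we regard $\Lambda$ as a torus. For $j\in\cI$ and a radius $r\ge1$, let $U_j\subset\Lambda$ be the $r$-neighbourhood of $\Lambda\cap\supp w_j$ in this torus. Let $S_j$ be the set of $k$ for which $\supp u_k\cup\supp w_k$ meets $U_j$. There is a number $n=n(r)\le Cr^d$, independent of $l$, such that $\#S_j\le n$ and each site belongs to at most $n$ of the sets $S_j$. Note that
\begin{equation}\label{cover}
\kappa\int_{U_j}\psi^2\le\sum_{i\in S_j}\rho_i .
\end{equation}

\begin{prp}\label{local}
Let $I\subset\RR$. Suppose that there are $r,A,p_0>0$ such that the following holds for all large $l$ and all $j\in\cI$. There is an event $\Omega_j$, depending only on $(\omega_k)_{k\in S_j}$ and of probability at least $p_0$, on which all real eigenfunctions with eigenvalue in $I$ satisfy
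\begin{equation}\label{dip}
\rho_j\le\frac1{2n}\sum_{i\in S_j}\rho_i+A\sum_{k\in S_j}|q_k| .
\end{equation}
Then $I$ has property {\rm(G)}.
\end{prp}

The probability $p_0$ may be arbitrarily small.

\begin{proof}
Put $z_j=\chi_{\Omega_j}/\PP(\Omega_j)$. For $i\in\cI$ let
\[
g_i=z_i-\frac1{2n}\sum_{j:\,i\in S_j}z_j,
\]
and let $g_i=0$ otherwise. Then $\EE g_i\ge1/2$ on $\cI$. Multiplying \eqref{dip} by $z_j$ and summing gives $\sum_ig_i\rho_i\le(An/p_0)\sum_k|q_k|$.

Lemma \ref{approx} applies to $\xi=\EE g-g$, with constants independent of $l$. By \eqref{dual},
\[
\frac12\sum_i\rho_i\le\sum_i\xi_i\rho_i+\sum_ig_i\rho_i
\le\frac14\sum_i\rho_i+\sum_kx_kq_k+\frac{An}{p_0}\sum_k|q_k| .
\]
This gives \eqref{G} with the weights $1+4\kappa^{-1}(X_k+An/p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
By case (c) we may assume $\sum_k\alpha_k=0$. Take $r=1$ and $\lambda=\kappa^{-1}(4n+2\|V_0\|_\infty+2E_0)$. Let $\Omega_j$ be the event that $V_\omega\ge\lambda W$ almost everywhere on $U_j$.

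Let $\varphi$ be a function on the torus which equals one on $\Lambda\cap\supp w_j$, vanishes outside $U_j$, and satisfies $|\nabla\varphi|\le1$. An eigenfunction with eigenvalue $E\le E_0$ obeys
\[
\int|\nabla(\varphi\psi)|^2+\int(V_0+V_\omega-E)\varphi^2\psi^2=\int|\nabla\varphi|^2\psi^2 .
\]
On $\Omega_j$ we have $V_0+V_\omega-E\ge\lambda W/2$ in $U_j$. With \eqref{cover} this yields $\lambda\rho_j/2\le\kappa^{-1}\sum_{i\in S_j}\rho_i$, and hence \eqref{dip}.

It remains to bound $\PP(\Omega_j)$ from below. Take $x$ from Lemma \ref{kernels}(i) with $S=S_j$. For a suitable $T_0$, the interval in (d) has length at least $4\lambda\|x\|_\infty$. Let $t_*$ be its midpoint. If
\[
|\omega_k-t_*-2\lambda x_k|\le\lambda/\|\alpha\|_1\qquad\text{for all }k\in S_j-\Gamma,
\]
then $\alpha*\omega\ge\lambda$ on $S_j$. Since $V_\omega=\sum_i(\alpha*\omega)_iw_i$, the event $\Omega_j$ then occurs. These are at most $n\,\#\Gamma$ independent conditions. Each requires $\omega_k$ to lie in an interval of fixed length centred in the compact set $\supp\mu$, so each has probability bounded below. Propositions \ref{local} and \ref{criterion} complete the proof.
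\end{proof}

\section{A good configuration for constant background}\label{s:free}

We prove Theorem \ref{main}(a) for $d\ge2$. We may assume $V_0=0$ and $\sum_k\alpha_k=0$. Then $V_\omega$ vanishes wherever $\omega$ is locally constant.

We perturb a constant configuration slightly in a cube of size $R$, and show that for some perturbation no solution of moderate growth makes all $q_k$ small. The reason is a count. To exponential precision there are only $\exp(CR^d)$ free solutions. For each of them, smallness of all $q_k$ imposes at least $cR^d/\log R$ independent conditions on the perturbation, and each condition has probability $e^{-cR}$.

Fix $E\ge0$. In this section $R$ is large, and constants may depend on $E$ but not on $R$. Put
\[
Q_R=[-R,R]^d,\qquad K=\ZZ^d\cap Q_{R/4},\qquad B=\{x:|x|<aR\},
\]
where $a=a(d)\ge20\sqrt d$ is fixed below. Fix $\varrho$ such that $\supp w\cup Q_{1/2}\subset\{|x|<\varrho-2\}$.

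We shall use the standard local bound \cite[Theorem 4.1]{HL}. If $-\Delta\phi+V\phi=f$ weakly in a unit ball, with $V,f\in L^p$, then on the concentric ball of radius $1/2$
\begin{equation}\label{moser}
|\phi|\le C(\|\phi\|_{L^2}+\|f\|_{L^p}),
\end{equation}
where $C$ depends only on $d$, $p$ and a bound for $\|V\|_{L^p}$.

\subsection*{Free solutions}

Let $\cS$ be the set of real solutions of $-\Delta h=Eh$ in $B$ with
\[
\sup_B|h|\le2e^R,\qquad\sup_{Q_R}|h|\ge1/2 .
\]
The function $h(x)e^{\sqrt E\,x_{d+1}}$ is harmonic. By the derivative estimates for harmonic functions we can fix $a$ so that every $h\in\cS$ extends holomorphically to the polydisc $\{|z_i|<20R\}$, where it satisfies $|h|\le e^{CR}$.

\begin{lem}\label{net}
For every $b>0$ there is $\cN\subset\cS$ with $\#\cN\le\exp(C_bR^d)$ such that each element of $\cS$ is within $e^{-2bR}$ of an element of $\cN$, uniformly on $Q_R$.
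\end{lem}

\begin{proof}
By Cauchy's estimates, $h$ differs on $Q_R$ by at most $e^{-2bR}/4$ from its Taylor polynomial at $0$ of some degree $m\le C_bR$. The equation determines this polynomial from the derivatives which have order at most one in $x_1$. So these polynomials lie in a ball of radius $3e^R$ in a subspace of $C(Q_R)$ of dimension at most $2(m+1)^{d-1}$. The volume bound for covering numbers gives the claim.
\end{proof}

The next lemma and the idea of its proof are from \cite{DF}.

\begin{lem}\label{doubling}
There is $D$ such that for every $h\in\cS$, at least half of the sites $j\in K$ satisfy
\[
m_j:=\sup_{j+Q_{1/2}}|h|\ge e^{-DR},\qquad\int_{|x-j|<\varrho-1}h^2\le D\,m_j^2 .
\]
\end{lem}

\begin{proof}
We start in one variable. Let $F$ be holomorphic in $|z|<10R$, with $|F|\le e^{MR}$ and $\max_{[-R,R]}|F|\ge e^{-MR}$. We claim that for each $\delta>0$ there is $M'=M'(M,\delta,\varrho)$ such that
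\begin{equation}\label{onevar}
|F(x)|\ge e^{-M'R},\qquad\max_{-\varrho\le t\le\varrho}|F(x+t)|\le M'|F(x)|
\end{equation}
for all $x\in[-R,R]$ outside a set of measure $\delta R$.

By Jensen's formula, $F$ has $m\le CMR$ zeros $z_i$ in $|z|<4R$. In this disc write $F=e^g\prod_i((z-z_i)/R)$. The maximum principle gives $\re g\le MR$, and $\re g\ge-CMR$ at some point of $[-R,R]$. By Harnack's inequality, $|\re g|\le CMR$ and $|g'|\le CM$ for $|z|\le2R$. Hence $\int_{-R}^R\log^-|F|\le CMR^2$, which gives the first part of \eqref{onevar}.

Since $\log|1+z|\le\re z+|z|^2/2$, we have for $|t|\le\varrho$
\[
\log\frac{|F(x+t)|}{|F(x)|}\le CM\varrho+\varrho\Big|\sum_i\re\frac1{x-z_i}\Big|+\varrho^2\sum_i\frac1{|x-z_i|^2}.
\]
Up to a factor $\pi$, the first sum is the Hilbert transform of a positive measure of mass $m$, made of Poisson kernels and point masses. By the weak type $(1,1)$ inequality, its modulus exceeds $y$ on a set of measure at most $Cm/y$. The second sum has integral at most $2m/\delta'$ outside the intervals $|x-\re z_i|\le\delta'$, whose total length is at most $2m\delta'$. As $m\le CMR$, the claim follows.

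Now put $F_0=h^2$ and $F_i(z)=\int_{-\varrho}^\varrho F_{i-1}(z+te_i)\,dt$ for $i=1,\dots,d$, where $e_i$ are the coordinate vectors. These functions are non-negative on real points, and holomorphic and bounded by $e^{CR}$ for $|z_1|,\dots,|z_d|<10R$. Each is at least $e^{-CR}$ at a point of $Q_R$ where $|h|\ge1/2$, because $|\nabla h|\le e^{CR}$.

Apply the first part of \eqref{onevar} in one coordinate after the other. This shows that $F_i\ge e^{-C_\delta R}$ on $Q_R$ outside a set of measure $C\delta R^d$. So $F_{i-1}$ satisfies the hypothesis of the claim on all but a fraction $C\delta$ of the segments of $Q_R$ parallel to $e_i$. The second part of \eqref{onevar} then gives $F_i\le C_\delta F_{i-1}$ outside a set of measure $C\delta R^d$. Outside such a set we thus have
\[
|h(x)|\ge e^{-C_\delta R},\qquad\int_{x+Q_\varrho}h^2=F_d(x)\le C_\delta h(x)^2 .
\]
For small $\delta$, at least half of the cubes $j+Q_{1/2}$, $j\in K$, contain such a point $x$.
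\end{proof}

\subsection*{Faddeev's Green functions}

Let $\zeta\in\RR^d\setminus\{0\}$. Use orthonormal coordinates $(y,x')$ with $\zeta\cdot x=|\zeta|y$. Let $f_\eta(y)$, $\eta\in\RR^{d-1}$, be the unitary Fourier transform of $f$ in $x'$, and put $\lambda=\sqrt{|\eta|^2-E}$. For compactly supported $f\in L^2$ define $G_\zeta f$ by $(G_\zeta f)_\eta=g_\eta*f_\eta$, where
\[
g_\eta(y)=\begin{cases}e^{-\lambda|y|}/(2\lambda),&\lambda^2>|\zeta|^2,\\[2pt]
-\chi_{(0,\infty)}(y)\,\sinh(\lambda y)/\lambda,&\lambda^2\le|\zeta|^2 .\end{cases}
\]
Both kernels solve $-g''+\lambda^2g=\delta$. Hence $(-\Delta-E)G_\zeta f=f$. The operator $G_\zeta$ commutes with translations and preserves real functions.

\begin{lem}\label{green}
In {\rm(i)} and {\rm(ii)} the constants may depend on $\zeta$.
\begin{enumerate}[(i)]
\item If $f\in L^p$ vanishes outside $B$, then $\sup_B|G_\zeta f|\le e^{CR}\|f\|_{L^p}$.
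\item If $f\in L^2$ vanishes for $|x|>\varrho$, then $\int_B|e^{-\zeta\cdot x}G_\zeta f|^2\le C\|f\|_{L^2}^2\log R$.
\item If $h\not\equiv0$ is a real solution of $-\Delta h=Eh$ in $|x|<\varrho-1$, then $\langle wh,G_\zeta(wh)\rangle\ne0$ for some $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\tilde g_\eta(y)=e^{-|\zeta|y}g_\eta(y)$ satisfy
\[
|\tilde g_\eta(y)|\le\begin{cases}C\exp\big(-\big|\lambda-|\zeta|\big|\,|y|\big),&\lambda^2\ge|\zeta|^2/4,\\
|y|\,e^{-|\zeta||y|/2},&\lambda^2<|\zeta|^2/4.\end{cases}
\]
In particular they are uniformly bounded. So Young's inequality and Plancherel's theorem bound the $L^2$-norm of $G_\zeta f$ on $\{|y|<aR+1\}$ by $e^{CR}\|f\|_{L^2}$. Now (i) follows from \eqref{moser}.

For (ii) put $\tilde f=e^{-\zeta\cdot x}f$ and $\mathcal A=\{\eta:|\lambda^2-|\zeta|^2|\le|\zeta|^2/2\}$. Outside $\mathcal A$ we have $\|\tilde g_\eta\|_{L^1}\le C$, so these $\eta$ contribute at most $C\|f\|_{L^2}^2$. On $\mathcal A$ we use $\|\tilde f_\eta\|_{L^1}\le C\|f\|_{L^2}$ and
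\[
\int_{\mathcal A}\int_{|y|\le2aR}|\tilde g_\eta(y)|^2\,dy\,d\eta
\le C\int_{\mathcal A}\min\Big(R,\frac1{\big||\eta|^2-E-|\zeta|^2\big|}\Big)d\eta\le C\log R .
\]
The last step uses $E+|\zeta|^2>0$.

For (iii) put $f=wh$. Since $h$ is analytic, $\int fh=\int wh^2>0$. If $E=0$, then
\[
\langle f,G_\zeta f\rangle=\int_{|\eta|>|\zeta|}\int_\RR\frac{|\hat f(\xi_1,\eta)|^2}{\xi_1^2+|\eta|^2}\,d\xi_1\,d\eta+O(|\zeta|^{d-1}),
\]
which is positive for small $\zeta$ in a fixed direction.

Let $E>0$. Then $\hat f$ does not vanish identically on the sphere $|\xi|^2=E$. Otherwise $f$ would be orthogonal to all functions $|x|^{1-d/2}J_{n+d/2-1}(\sqrt E|x|)Y_n(x/|x|)$, with $Y_n$ a spherical harmonic of degree $n$, since these are superpositions of plane waves. The expansion of $h$ in these functions converges in $L^2(|x|<\varrho-2)$, so we would get $\int fh=0$.

Choose $\xi$ on the sphere with $\hat f(\xi)\ne0$. Since $d\ge2$, we can let $\zeta$ tend to zero along a direction orthogonal to $\xi$. The two kernels in the definition of $g_\eta$ differ by $e^{\lambda y}/(2\lambda)$. Thus
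\[
\langle f,(G_\zeta-G_{2\zeta})f\rangle=\int_{|\zeta|<\lambda\le2|\zeta|}
\overline{\Big(\int f_\eta(y)e^{\lambda y}dy\Big)}\Big(\int f_\eta(y)e^{-\lambda y}dy\Big)\frac{d\eta}{2\lambda}.
\]
As $\lambda\to0$, the angular mean in $\eta$ of the product tends to the mean of $2\pi|\hat f(0,\eta)|^2$ over $|\eta|^2=E$. This mean is positive by the choice of direction. (For $d=2$ it is a mean over two points.) So the left side is non-zero for small $\zeta$, and (iii) holds for $\zeta$ or for $2\zeta$.
\end{proof}

\begin{lem}\label{jacobian}
There is a finite set $Z\subset\RR^d\setminus\{0\}$, independent of $R$, with the following property. For each $h\in\cS$ there are $\zeta(h)\in Z$ and $K_h\subset K$ with $\#K_h\ge cR^d/\log R$, such that the matrix
\[
J_h=\big(\langle u_kh,G_{\zeta(h)}(u_{k'}h)\rangle\big)_{k,k'\in K}
\]
satisfies $\|J_ht\|_2\ge e^{-CR}\|t\|_2$ for all $t$ supported in $K_h$.
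\end{lem}

\begin{proof}
Consider the real solutions $\phi$ of $-\Delta\phi=E\phi$ in $|x|<\varrho-1$ with $\int\phi^2\le D$ and $\sup_{Q_{1/2}}|\phi|=1$. They form a compact set for locally uniform convergence. By Lemma \ref{green}(iii) there are a finite set $Z$ and $c_0>0$ such that $\max_{\zeta\in Z}|\langle w\phi,G_\zeta(w\phi)\rangle|\ge c_0$ for all these $\phi$.

Apply this to $\phi=h(j+\cdot)/m_j$ for the sites $j$ of Lemma \ref{doubling}. We find $\zeta=\zeta(h)\in Z$ and $S\subset K$ with $\#S\ge cR^d$ such that the functions $f_j=w_jh/m_j$, $j\in S$, satisfy
\[
\|f_j\|_{L^2}\le C,\qquad|\langle f_j,G_\zeta f_j\rangle|\ge c_0 .
\]
Consider the matrix
\[
\tilde M=\big(e^{-\zeta\cdot(i-j)}\langle f_i,G_\zeta f_j\rangle\big)_{i,j\in S}.
\]
Its diagonal shows that $\sum_n\mathsf s_n(\tilde M)\ge c_0\#S$. The supports of the $f_i$ have bounded overlap. So by Lemma \ref{green}(ii) each column has squared norm at most $C\log R$, and $\sum_n\mathsf s_n(\tilde M)^2\le C\#S\log R$. By the Cauchy--Schwarz inequality, at least $c\#S/\log R$ singular values of $\tilde M$ are at least $c_0/2$.

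Let $K^+=K\cup(K+\Gamma)$ and $M=(\langle w_ih,G_\zeta(w_jh)\rangle)_{i,j\in K^+}$. The submatrix of $M$ indexed by $S$ arises from $\tilde M$ by multiplication on both sides with diagonal matrices whose entries are at least $e^{-CR}$. So $M$ has at least $cR^d/\log R$ singular values above $e^{-CR}$.

We have $J_h=A^TMA$, where $A\colon\RR^K\to\RR^{K^+}$ is convolution with $\alpha$. By Lemma \ref{kernels}(ii), $\|Ax\|_2\ge R^{-C}\|x\|_2$. In particular the range of $A$ has codimension $\#K^+-\#K\le CR^{d-1}$. Compression to this range shifts the index of the singular values by at most twice the codimension. Hence $J_h$ has $m\ge cR^d/\log R$ singular values above $e^{-CR}$.

Thus $\|J_ht\|_2\ge e^{-CR}\|Yt\|_2$ for a matrix $Y$ with $m$ orthonormal rows. Choose $m$ columns of $Y$, indexed by $K_h$, so that the resulting square matrix $Y_0$ has maximal $|\det Y_0|$. By Cramer's rule the entries of $Y_0^{-1}Y$ have modulus at most one. Therefore $\|Y_0^{-1}\|=\|Y_0^{-1}Y\|\le\#K$, and the lemma follows.
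\end{proof}

\subsection*{Choice of the configuration}

For $t\in\RR^K$ put $V_t=\sum_{k\in K}t_ku_k$. For large $R$, all $u_k$ with $k\in K$ are supported in $Q_{R/2}$.

\begin{prp}\label{good}
Let $\mu$ be H\"older continuous. There are arbitrarily large $R$ for which one can find $\sigma>0$, $t_*\in\supp\mu$ and $t\in(\supp\mu-t_*)^K$ with the following property. If $\psi$ is a real weak solution of $-\Delta\psi+V\psi=E\psi$ in $B$, and
\[
\|V-V_t\|_{L^p(B)}\le\sigma^2,\qquad\sup_B|\psi|\le e^R,\qquad\sup_{Q_R}|\psi|=1,
\]
then $\max_{k\in K}|\int u_k\psi^2|\ge\sigma^2$.
\end{prp}

\begin{proof}
Let $s(\epsilon)\le C\epsilon^\tau$. There are arbitrarily small $\sigma$ such that $\supp\mu$ contains a $\sigma^{3/2}$-separated set $T$ with diameter at most $\sigma$ and $\#T\ge\sigma^{-\tau/4}$. Indeed, otherwise take $\sigma_0$ small and $\sigma_{i+1}=\sigma_i^{3/2}$. By induction, $\supp\mu$ is covered by $C2^i\sigma_i^{-\tau/2}$ intervals of length $\sigma_i$. Then $1\le C2^i\sigma_i^{\tau/2}$ for all $i$, which is false.

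Take such $\sigma$ and $T$, and fix $t_*\in T$. Define $R$ by $\sigma=e^{-bR}$, where $b$ is a large constant. The constants $C$ in the exponents below do not depend on $b$. We show that some $t\in(T-t_*)^K$ has the required property.

Suppose that $t$ fails, and let $V,\psi$ witness this. Then $\|V\|_{L^p(B)}\le e^R\sigma$. For $\zeta\in Z$, the function $\psi^\zeta=\psi+G_\zeta(\chi_BV\psi)$ solves the free equation in $B$. By Lemma \ref{green}(i), $|\psi^\zeta-\psi|\le e^{CR}\sigma$ on $B$. So $\psi^\zeta\in\cS$ if $b$ is large.

Let $\cN$ be the set from Lemma \ref{net}, and fix any $\zeta_0\in Z$. Choose $h\in\cN$ within $\sigma^2$ of $\psi^{\zeta_0}$ on $Q_R$. Put $\zeta=\zeta(h)$, and choose $h'\in\cN$ within $\sigma^2$ of $\psi^\zeta$. On $Q_R$ we then have
\[
\psi=h'-G_\zeta(V_th)+O(e^{CR}\sigma^2),\qquad|h'-h|+|G_\zeta(V_th)|\le e^{CR}\sigma .
\]
Consequently
\[
\int u_k\psi^2=\int u_kh'^2-2(J_ht)_k+O(e^{CR}\sigma^2),\qquad k\in K.
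\]
The left side has modulus less than $\sigma^2$. So $t$ belongs to the set
\[
\mathcal B(h,h')=\Big\{t\in(T-t_*)^K:\ \max_{k\in K}\Big|2(J_ht)_k-\int u_kh'^2\Big|\le e^{CR}\sigma^2\Big\}.
\]
By Lemma \ref{jacobian}, two elements of $\mathcal B(h,h')$ which agree outside $K_h$ differ by at most $e^{CR}\sigma^2$. Fix $b$ so large that this is less than $\sigma^{3/2}$. Then the two elements coincide. Hence $\mathcal B(h,h')$ contains at most the fraction $(\#T)^{-\#K_h}$ of all configurations.

Summing over $(h,h')\in\cN^2$, the fraction of failing $t$ is at most
\[
\exp\big(2C_bR^d-cR^{d+1}/\log R\big).
\]
This is less than one for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) for $d\ge2$]
Take $R,\sigma,t_*,t$ from Proposition \ref{good}, and put $t_k=0$ for $k\notin K$. We verify the hypothesis of Proposition \ref{local} with $r=2aR$, for $l\ge10aR$ and $I=(E-\sigma',E+\sigma')$. Here $\sigma'\in(0,1)$ is chosen below.

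Given $j\in\cI$, choose $y\in\ZZ^d$ with $y+Q_{R/2}\subset\Lambda$ and $\supp w_j\subset y+Q_R$. The ball of radius $aR+1$ around $y$ embeds into the torus, and its image lies in $U_j$. Also $y+K\subset S_j$. Let
\[
\Omega_j=\{|\omega_k-t_*-t_{k-y}|\le\sigma'\ \text{ for all }k\in S_j\}.
\]
Its probability is bounded below independently of $j$ and $l$.

Let $\omega\in\Omega_j$, and let $\psi$ be a real eigenfunction with eigenvalue $E'\in I$. Extend $\psi$ and $V=V_\omega+E-E'$ periodically from $\Lambda$ to $\RR^d$. Then $-\Delta\psi+V\psi=E\psi$. Since $\sum_ku_k=0$, we have $V_\omega=\sum_k(\omega_k-t_*)u_k$. So for $\sigma'$ small, depending on $R$ and $\sigma$,
\[
\|V-V_t(\cdot-y)\|_{L^p(y+B)}\le\sigma^2 .
\]
Put $m=\sup_{y+Q_R}|\psi|$, so that $\rho_j\le\|w\|_{L^1}m^2$. We may assume $m>0$. There are two cases.

If $\sup_{y+B}|\psi|\le e^Rm$, then Proposition \ref{good} gives $m^2\le\sigma^{-2}\sum_{k\in S_j}|q_k|$.

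Otherwise \eqref{moser} and \eqref{cover} give $m^2\le Ce^{-2R}\sum_{i\in S_j}\rho_i$. Here $C$ is independent of $R$, because the $L^p$-norms of $V$ on unit balls are uniformly bounded.

Since $n\le CR^d$, inequality \eqref{dip} holds in both cases if $R$ was chosen large enough. Thus every $E\ge0$ has a neighbourhood with property (G). By compactness, $[-\delta,E_0]$ has property (G) for some $\delta>0$. For an eigenvalue $E'\le-\delta$ we have
\[
\delta\|\psi\|^2\le\|\nabla\psi\|^2-E'\|\psi\|^2=-\sum_k\omega_kq_k,
\]
so $(-\infty,-\delta]$ has property (G) as well. Proposition \ref{criterion} gives \eqref{W}.
\end{proof}

\section{One space dimension}

\begin{thm}\label{oneD}
Let $d=1$, let $u\in L^2(\RR)$ be any non-zero real function of compact support, and let $\mu$ be H\"older continuous. For every $E_0$ there are $C$ and $l_0$ such that \eqref{W} holds for all $l\ge l_0$.
\end{thm}

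For generalized step functions, small $l$ were handled after Lemma \ref{kernels}. So this result gives case (b) and completes the proof of Theorem \ref{main}.

\begin{proof}
The operators are uniformly bounded below, so only energies in a compact interval matter. Choose $g\in\NN$ with $\supp u\subset(-g/2,g/2)$. We call the intervals $k+[-g/2,g/2]$, $k\in g\ZZ$, cells.

\emph{One cell.} Fix an energy $E$, the $\omega_j$ with $j\ne0$, and real Cauchy data of norm one at $-g/2$. Let $\psi_t$ be the solution with $\omega_0=t$. The function $q(t)=\int u\psi_t^2$ is entire. We claim that $q\not\equiv0$.

With a dot for $\partial_t$, we have $(\psi_t\dot\psi_t'-\psi_t'\dot\psi_t)'=u\psi_t^2$. So if $q\equiv0$, the Pr\"ufer angle of $\psi_t$ at $g/2$ does not depend on $t\in\RR$. The number of zeros of $\psi_t$ in the cell is then bounded. On the other hand, one of the sets $\{u<0\}$, $\{u>0\}$ has positive measure, say the first. Using Lebesgue points we find arbitrarily many test functions $\varphi$ with disjoint supports and $\int u\varphi^2<0$. Hence the number of Dirichlet eigenvalues below $E$ on the cell tends to infinity as $t\to\infty$. This contradicts Sturm's oscillation theorem.

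The fixed data range over a compact set. So $q$ is uniformly bounded on each disc, and $\max_{[-1,1]}|q|\ge c$. Factoring out the zeros as in Lemma \ref{doubling} gives $|q(t)|\ge c\prod_i|t-z_i|$ on $\supp\mu$, with a uniformly bounded number of factors. Thus there is $\tau'>0$ such that, uniformly in the data,
\begin{equation}\label{sublevel}
\mu\{t:|q(t)|\le\delta\}\le C\delta^{\tau'} .
\end{equation}

\emph{One block.} A block consists of $n$ consecutive cells, with centres $k_1<\dots<k_n$. Define $Y$ by
\[
Y^{-1}=\min\ \max_{i\le n}\Big|\int u_{k_i}\psi^2\Big| .
\]
The minimum is over all energies in our interval and all real solutions with Cauchy data of norm one at the left end of the block.

Fix the energy, the Cauchy data, and the $\omega_j$ with $j\notin\{k_1,\dots,k_n\}$. The Cauchy data at the left end of the $i$-th cell depend only on $\omega_{k_1},\dots,\omega_{k_{i-1}}$ and have norm at least $c(n)$. Applying \eqref{sublevel} successively, the probability that all $n$ integrals have modulus at most $2\delta$ is at most $C(n)\delta^{n\tau'}$.

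The integrals are uniformly Lipschitz in the energy and the Cauchy data. A net of $C(n)\delta^{-2}$ points therefore gives
\[
\PP(Y\ge1/\delta)\le C(n)\delta^{n\tau'-2},\qquad0<\delta\le1.
\]
Fix $n$ so large that $\EE Y^{1+\nu}<\infty$.

\emph{The weights.} For large $l$, fill $\Lambda$ with consecutive pairs of blocks, leaving intervals of bounded length at the two ends. Attach these intervals to the adjacent pairs. Consider a pair, with variables $Y_1,Y_2$. By Gronwall's inequality, for $i=1$ and for $i=2$,
\[
\int_{\text{pair}}\psi^2\le CY_i\sum_{k}|q_k(\psi)|,
\]
where $k$ runs over the centres of the cells of block $i$.

Put $X_k=1+CY_2$ for the centres in the first block, $X_k=1+CY_1$ for those in the second, and $X_k=1$ for all other sites. Then $X_k$ does not depend on $\omega_k$. Using in each pair the block with the smaller $Y_i$, we obtain \eqref{G}. Proposition \ref{criterion} applies.
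\end{proof}

\section{Generalizations}

With a weaker modulus of continuity, none of the conditions (a)--(d) is needed.

\begin{thm}\label{holder}
Let $u$ be a generalized step function with $\alpha\ne0$, and let $V_0$ and $\mu$ be as in Section 1. There is $\beta=\beta(d,p,\alpha)>0$ such that, for every $E_0$, \eqref{W} holds with $s(\epsilon)^\beta$ in place of $s(\epsilon)$.
\end{thm}

\begin{proof}
By \eqref{gb}, $Pw_jP=A_j+B_j$, where
\[
A_j=\sum_i(\gamma_r)_{i-j}\,Pw_iP,\qquad B_j=\sum_k(\beta_r)_{k-j}\,Pu_kP .
\]
By \eqref{form} and \eqref{energy}, $\|A_j\|\le C\|\gamma_r\|_\infty\le Cr^{-c}$. Apply \eqref{KyFan} with $v=w$ and $\delta=\delta_1:=\min(1,\kappa/(4K_0))$. This gives
\[
\Tr Pw_jP\le m\|A_j\|+\|B_j\|_1+\delta_1\cE_j .
\]
Summing over $j\in\cI$, we get
\[
\tfrac34\kappa\Tr P\le Cl^dr^{-c}+\|\beta_r\|_1\sum_k\|Pu_kP\|_1 .
\]
Proposition \ref{average} with $\delta=\delta_1/(1+\|\beta_r\|_1)$ now yields
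\[
\EE\Tr P\le Cl^d\big(r^{-c}+r^{(1+d/2)(1+\nu)}s(\epsilon)\big).
\]
Take for $r$ the integer part of a small negative power of $s(\epsilon)$.
\end{proof}

\begin{bem}[Low energies]
Let $u$ be arbitrary and $E_0<E_1:=\inf\sigma(-\Delta+V_0)$. For integer $l$, the periodic restriction of $-\Delta+V_0$ to $\Lambda$ is bounded below by $E_1$. So eigenfunctions with eigenvalue at most $E_0$ satisfy $(E_1-E_0)\|\psi\|^2\le-\sum_k\omega_kq_k(\psi)$. This is the observation behind \cite{Kl,HK}. By Proposition \ref{criterion} it gives \eqref{W} in this energy range for every compactly supported $\mu$.
\end{bem}

\begin{bem}[The remaining case]
For $d\ge2$, $\sum_k\alpha_k=0$ and non-constant $V_0$, Proposition \ref{local} reduces \eqref{W} to finding one local configuration which satisfies \eqref{dip}. Section \ref{s:free} uses the constancy of $V_0$ through the holomorphic extension of free solutions and the explicit form of $G_\zeta$. We do not know how to replace these tools for a general periodic background.
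\end{bem}

\end{document}
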